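# Parsimony distance is at least half the TBR distance: smaller kernels and 2-approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Kelk and Stougie proved that the maximum parsimony distance $d_{\rm MP}$ of two unrooted binary phylogenetic trees has a kernel with about $560k$ leaves. We reduce this to $40k-12$ by proving the conjecture $d_{\rm TBR}\le 2d_{\rm MP}$, in which the constant 2 is best possible. The proof gives a polynomial-time 2-approximation for both distances. The previous ratios were $560+\varepsilon$ for $d_{\rm MP}$ and 3 for $d_{\rm TBR}$. We also prove that $d_{\rm TBR}$ is at most six times the two-state parsimony distance. This gives a linear kernel for every bound on the number of states, where the best known size was $O(k\log k)$.

## 1. Introduction

Let $T_1,T_2$ be unrooted binary trees with leaf set $X$. A *character* is a colouring $\chi$ of $X$. Its *parsimony score* $\ell_\chi(T)$ is the minimum number of bichromatic edges in a colouring of $V(T)$ that extends $\chi$. The *maximum parsimony distance* [5, 9] is

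$$d_{\rm MP}=\max_\chi|\ell_\chi(T_1)-\ell_\chi(T_2)|.$$

Restricting to characters with at most $t\ge2$ colours (states) defines $d^{(t)}_{\rm MP}$.

An *agreement forest* is a partition of $X$ whose blocks induce the same topology in both trees and span disjoint subtrees in each. The *tree bisection and reconnection distance* $d_{\rm TBR}$ equals the minimum number of blocks in an agreement forest, minus one [1]. By [5, 9],

$$d^{(2)}_{\rm MP}\le d^{(t)}_{\rm MP}\le d_{\rm MP}\le d_{\rm TBR}.$$

A *cherry* is a pair of leaves with a common neighbour. A *chain* is a sequence of distinct leaves $x_1,\dots,x_r$ whose neighbours $p_1,\dots,p_r$ form a path, where $p_1=p_2$ and $p_{r-1}=p_r$ are allowed. The *cherry rule* removes one leaf of a cherry common to both trees. The *chain rule* shortens a longer common chain to four leaves. A pair of trees is *irreducible* if neither rule applies. The rules preserve $d_{\rm MP}$ [7] and every $d^{(t)}_{\rm MP}$ [3].

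### Previous results

The main theorem of Jones, Kelk and Stougie [6] says that an irreducible pair with $|X|\ge560k$ has $d_{\rm MP}\ge k$, and that a witnessing character can be found in polynomial time. They deduce a $(560+\varepsilon)$-approximation and the inequality $d_{\rm TBR}\le1120\,d_{\rm MP}$. They leave open the conjecture $d_{\rm TBR}\le2d_{\rm MP}$, which goes back to Kelk, Fischer, Moulton and Wu [7].

For a bounded number of states, Deen et al. [3] proved $d_{\rm TBR}=O(d^{(t)}_{\rm MP}\log|X|)$ and obtained a kernel of size $O(k\log k)$. For $d_{\rm TBR}$, Whidden and Zeh [11] gave a 3-approximation. Dempsey et al. [4] discuss both a linear two-state kernel and a ratio below 3 for $d_{\rm TBR}$ as open problems. To my knowledge, none of these bounds has since been improved.

### New results

Write $g(\chi)=\ell_\chi(T_2)-\ell_\chi(T_1)$.

**Theorem 1.** *For any $T_1,T_2$, one can find in polynomial time an agreement forest $\mathcal A$ and a character $\chi$ with $|\mathcal A|-1\le2g(\chi)$.*

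**Theorem 2.** *For any $T_1,T_2$, one can find in polynomial time an agreement forest $\mathcal A$ and a character $\chi:X\to\{0,1\}$ with $|\mathcal A|-1\le6g(\chi)$.*

These give the following strengthening of the main theorem of [6].

**Theorem 3.** *Let $(T_1,T_2)$ be irreducible with $|X|\ge3$. In polynomial time one can find a character $\chi$ and a two-state character $\chi_2$ with*

$$|X|\le40g(\chi)-12\qquad\text{and}\qquad|X|\le120g(\chi_2)-12.$$

*Hence, when the distance is $k\ge1$, the two rules give a kernel with at most $40k-12$ leaves for $d_{\rm MP}$, and at most $120k-12$ leaves for every $d^{(t)}_{\rm MP}$.*

The output of Theorem 1 satisfies

$$g(\chi)\le d_{\rm MP}\le d_{\rm TBR}\le|\mathcal A|-1\le2g(\chi).$$

So the conjecture holds, and both $\chi$ and $\mathcal A$ are 2-approximate solutions. The same reasoning applies to Theorem 2. In summary:

| | Previous | This paper |
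|---|---|---|
| Kernel for $d_{\rm MP}$ | $560k+O(1)$ [6] | $40k-12$ |
| Kernel for $d^{(t)}_{\rm MP}$ | $O(k\log k)$ [3] | $120k-12$ |
| Bound on $d_{\rm TBR}/d_{\rm MP}$ | $1120$ [6] | $2$ |
| Bound on $d_{\rm TBR}/d^{(t)}_{\rm MP}$ | logarithmic [3] | $6$ |
| Approximation of $d_{\rm MP}$ | $560+\varepsilon$ [6] | $2$ |
| Approximation of $d^{(t)}_{\rm MP}$ | no constant known | $6$ |
| Approximation of $d_{\rm TBR}$ | $3$ [11] | $2$ |

The inequality $d_{\rm TBR}\le2d_{\rm MP}$ is sharp [6, Figure 1 and Section 5]. The two rules cannot guarantee fewer than $20k-12$ leaves [6, Section 5], so the constant 40 is within a factor of two of the best possible for these rules. I do not claim that the constants 40, 120 or 6 are optimal.

**Sources of ideas.** Induction on a pair consisting of a tree and a forest is standard for agreement forests; see [11]. Colouring the two sides of a lowest bad vertex red and blue, and saving by merging leaves, is inspired by the algorithm of Olver et al. [10] for *rooted* trees. Here the bad vertex is defined by a cut condition, and the lower bound is a single character. Lemma 8 uses the double counting of isolating cuts from [2]. Lemma 10 adapts counting arguments from [1, 6, 8].

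## 2. Preliminaries

A *forest on $X$* is an acyclic graph whose vertices of degree at most one are exactly the elements of $X$, called *leaves*. All other vertices are *internal* and have degree three. A *tree on $X$* is a connected forest on $X$. Let $\kappa(F)$ be the number of components of $F$. Two leaves are *siblings* if they are adjacent or have a common neighbour. We identify subtrees with their vertex sets.

For a nonempty set $A$ of leaves in one component of $F$, let $F[A]$ be the minimal subtree containing $A$. Let $F|A$ be obtained from $F[A]$ by suppressing vertices of degree two.

A family $\mathcal Y$ of such sets is a *packing* if the subtrees $F[Y]$, $Y\in\mathcal Y$, are pairwise vertex-disjoint. In that case $F|\mathcal Y$ denotes the forest with components $F|Y$. We write $F\setminus Y$ for the forest obtained by restricting each component to its leaves outside $Y$, discarding components with no such leaf. Ordinary vertex deletion is written $F-U$.

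An *agreement forest* of a tree $T$ and a forest $F$ on $X$ is a partition $\mathcal A$ of $X$ that is a packing in both and satisfies $T|A=F|A$ for all $A\in\mathcal A$. The last condition is automatic when $|A|\le3$. We use the following standard fact.

**(C)** Suppose $x,y$ are siblings in both $T$ and $F$. Adding $y$ to the block of $x$ turns an agreement forest of $(T\setminus\{y\},F\setminus\{y\})$ into one of $(T,F)$.

Indeed, the subtree of another block cannot contain a common neighbour of $x$ and $y$. In both restricted trees, $x$ is simply replaced by the sibling pair $x,y$.

We define $\ell_\chi(G)$ for any graph $G$ and partial colouring $\chi$ by minimising over the colours of the uncoloured vertices. Two elementary facts will be used throughout.

**(P1)** The score of a graph is at least the sum of the scores of any edge-disjoint subgraphs. Forgetting prescribed colours does not increase a score.

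**(P2)** Let $Q$ be a subtree of $F$ in which $\chi$ colours exactly a nonempty set $Y\subseteq X$. Then $\ell_\chi(Q)=\ell_\chi(F|Y)$, and this score is attained using only colours in $\chi(Y)$.

For (P2), restricting a colouring of $Q$ to $F|Y$ cannot increase its cost. Conversely, given a colouring of $F|Y$, colour the interior of each subdivided edge like one of its ends, and each pendant part like its point of attachment.

By (P2), $\chi$ can be extended to the other leaves in $Q$ without changing the score and without using new colours. We call this a *neutral extension*.

**Lemma 4 (fresh colours).** *Let $Q$ be a subtree of $F$ and $\emptyset\ne Y\subseteq Q\cap X$. Suppose a colouring $\varphi$ of $Q$ uses $q$ colours that do not occur on $Y$. Then $\varphi$ has at least $\ell_{\varphi|_Y}(F|Y)+q$ bichromatic edges.*

*Proof.* Take a maximal monochromatic subtree whose colour does not occur on $Y$, and give it the colour of an adjacent vertex. This leaves $Y$ unchanged, strictly decreases the number of bichromatic edges, and eliminates at most one colour. So it can be done at least $q$ times. Now apply (P2). ∎

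## 3. Proof of Theorem 1

Theorem 1 is the case $T=T_1$, $F=T_2$ of the following statement.

**Proposition 5.** *Given a tree $T$ and a forest $F$ on $X\neq\emptyset$, one can find in polynomial time an agreement forest $\mathcal A$ and a character $\chi$ with*

$$|\mathcal A|-\kappa(F)\le2\bigl(\ell_\chi(F)-\ell_\chi(T)\bigr).\tag{1}$$

We use induction on $|X|$. The case $|X|=1$ is trivial, so let $|X|\ge2$.

Suppose a leaf $y$ is isolated in $F$, or is a sibling of the same leaf $x$ in both $T$ and $F$. Apply induction to $(T\setminus\{y\},F\setminus\{y\})$. In the first situation add the block $\{y\}$, and in the second use (C). Extend the character neutrally in $T$. The left side of (1) is unchanged, and the right side does not decrease.

From now on, assume that $F$ has no isolated leaf and that $T$ and $F$ have no common siblings.

### 3.1 Choosing a cluster

For $U\subseteq V(F)$, let $\partial U$ be the number of edges of $F$ with exactly one end in $U$. If $Z$ is a subtree containing $i$ internal vertices and $j$ leaves of $F$, then counting degrees gives

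$$\partial Z=i-j+2.\tag{2}$$

Call a set $R\subseteq X$ *scattered* if both of the following hold:

- $R$ lies in one component of $F$.
- Every subtree $Z$ of $F$ with at least two vertices and $Z\cap X\subseteq R$ satisfies $\partial Z>|Z\cap X|$.

Let $R$ be scattered, and let $U\subseteq V(F)$ satisfy $U\cap X\subseteq R$. Summing over the components induced by $U$ gives

$$\partial U\ge|U\cap X|,\quad\text{strictly if $U$ contains an internal vertex.}\tag{3}$$

Root $T$ at the midpoint of any edge. A *cluster* is the set of leaves below a vertex or below the root. Singletons are scattered by (2), and $X$ is not scattered. Choose an inclusion-minimal cluster $S$ that is not scattered. Then $S=R\cup B$, where the two child clusters $R$ and $B$ are scattered.

Let $K$ be the union of the components of $F$ that meet $S$, and let $h\in\{1,2\}$ be their number. Put $W=(K\cap X)\setminus S$.

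**Lemma 6.** *Every component of $K$ meets $W$.*

*Proof.* If $h=2$, a component missing $W$ would have all its leaves in $R$ or all in $B$, contradicting (3).

Suppose $h=1$ and $W=\emptyset$. If $|S|=2$, the two leaves are common siblings, which we excluded. Otherwise $K$ has an internal vertex, and (3) applied to $V(K)\setminus B$ gives $|B|>|R|$. By symmetry $|R|>|B|$, a contradiction. ∎

In particular, $S\ne X$, no two leaves of $S$ are adjacent in $F$, and $\partial S=|S|$.

### 3.2 The form of the induction step

We will make three choices:

1. A set $A\subseteq S$ with $1\le|A|\le3$.
2. A partition $\mathcal W$ of $W$ such that $\mathcal W\cup\{A\}$ is a packing in $K$.
3. A *painting* of $\tau\in\{1,2\}$ clusters. The options are: $S$ red; only $R$ red; or $R$ red and $B$ blue.

Let $T'=T\setminus S$, and obtain $F'$ from $F$ by replacing $K$ with $K|\mathcal W$. Induction gives $\mathcal A'$ and $\chi'$ satisfying (1) for $(T',F')$.

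Let $\mathcal A$ consist of the blocks of $\mathcal A'$, the block $A$, and the singletons of $S\setminus A$. It is a packing in $F$ by the second choice. It is a packing in $T$ because $T[S]$ and $T[X\setminus S]$ are disjoint. Since $|A|\le3$, it is an agreement forest.

To define $\chi$, extend $\chi'$ neutrally in $T$ and then apply the painting. Here red and blue are *fresh* colours, not used by $\chi'$. Repainting the whole subtree of a cluster creates at most one bichromatic edge, so

$$\ell_\chi(T)\le\ell_{\chi'}(T')+\tau.$$

Define the *excess*

$$e=\ell_\chi(F)-\ell_{\chi'}(F')=\ell_\chi(K)-\ell_{\chi'}(K|\mathcal W).$$

We have $|\mathcal A|-|\mathcal A'|=|S|-|A|+1$ and $\kappa(F')-\kappa(F)=|\mathcal W|-h$. It therefore suffices to make the three choices so that, whatever $\chi'$ is,

$$|S|-|A|+1+|\mathcal W|-h\le2(e-\tau).\tag{4}$$

### 3.3 Minimum separators

A *separator* is a set $U\subseteq V(K)$ with $U\cap X=S$. Let $\mu$ be the minimum of $\partial U$ over all separators, so that $\mu\le|S|$. Call a separator *minimum* if $\partial U=\mu$.

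**Lemma 7.** *Let $U$ be a minimum separator with boundary edges $u_iv_i$ for $1\le i\le\mu$, where $u_i\in U$. The vertices of $K-U$ can be partitioned into subtrees $Q_1,\dots,Q_\mu$ such that $Q_i$ contains $v_i$ and meets $W$.*

*Proof.* By Menger's theorem there are $\mu$ edge-disjoint paths from $S$ to $W$. They are vertex-disjoint, since their ends are leaves and all degrees are at most three. Each uses exactly one boundary edge of $U$. Their final segments are therefore disjoint paths in $K-U$ from the vertices $v_i$ to $W$.

Every component of $K-U$ contains some $v_i$. So we can grow these segments, one adjacent unassigned vertex at a time, until they cover $K-U$. ∎

Write $\mathcal W_U=\{Q_i\cap W:1\le i\le\mu\}$. If $A$ lies in one component of the subgraph induced by $U$, then $\mathcal W_U\cup\{A\}$ is a packing. Call a component of $U$ *large* if it contains an internal vertex. The other components are single leaves.

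**Lemma 8.** *Let $U$ be a minimum separator and take $\mathcal W=\mathcal W_U$.*

*(a) If $S$ is painted red, then $e\ge\mu$.*

*(b) Suppose $U$ is inclusion-minimal among minimum separators and has $z$ large components. If $R$ is painted red and $B$ blue, then $2e\ge|S|+\mu+z$.*

*Proof.* Let $\varphi$ be an optimal extension of $\chi$ to $K$. Define $\psi(v)=\varphi(v)$ if $v\in U$ and $\varphi(v)$ is red or blue. Let $\psi(v)$ be white otherwise. Let $\lambda$ be the number of edges that are bichromatic under $\psi$.

We first show that $e\ge\lambda$. Let $m$ be the number of indices $i$ for which $\varphi(v_i)$ is red or blue. An edge that is bichromatic under $\psi$ has an end in $U$. It is also bichromatic under $\varphi$, unless it is $u_iv_i$ for one of these $m$ indices. So $\varphi$ has at least $\lambda-m$ bichromatic edges with an end in $U$. By Lemma 4, it has at least $\ell_{\chi'}(K|\mathcal W_U)+m$ bichromatic edges inside the trees $Q_i$. Adding these bounds gives $e\ge\lambda$.

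(a) The red vertices of $\psi$ form a separator, so $\lambda\ge\mu$.

(b) For a component $Z$ of $U$, let $Z_R$ and $Z_B$ be its sets of red and blue vertices. Every bichromatic edge is counted twice in the following sum, so

$$2\lambda=\sum_Z\bigl(\partial Z_R+\partial Z_B+\partial(Z_R\cup Z_B)\bigr).$$

For each $Z$ we have

$$\partial Z_R\ge|Z\cap R|,\qquad\partial Z_B\ge|Z\cap B|,\qquad\partial(Z_R\cup Z_B)\ge\partial Z.$$

The first two inequalities follow from (3). The third holds because replacing $Z$ by $Z_R\cup Z_B$ in $U$ gives another separator.

Suppose $Z$ is large. If one of its internal vertices is red or blue, then one of the first two inequalities is strict, by (3). Otherwise $Z_R\cup Z_B$ is a proper subset of $Z$, and the third is strict by the inclusion-minimality of $U$. Summing over $Z$ gives $2\lambda\ge|S|+\mu+z$. ∎

### 3.4 Verifying (4)

**Case 1: $h=2$.** Applying (3) in each of the two components gives $\mu=|S|$. Take $U=S$, $\mathcal W=\mathcal W_U$ and any singleton $A\subseteq S$. Paint $S$ red. The left side of (4) is $2|S|-2$, and $e-\tau\ge|S|-1$ by Lemma 8(a).

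**Case 2: $h=1$ and $\mu=|S|$.** Since $S$ is not scattered, some subtree $Z$ with at least two vertices satisfies $Z\cap X\subseteq S$ and $\partial Z\le|Z\cap S|$. By (2), $Z$ contains at least two leaves. The separator $U=Z\cup S$ satisfies

$$\partial U\le\partial Z+|S\setminus Z|\le|S|,$$

so it is minimum. Let $A$ consist of two leaves in $Z$, take $\mathcal W=\mathcal W_U$, and paint $S$ red. Again the left side of (4) is $2|S|-2$, and $e-\tau\ge|S|-1$.

In the remaining cases, $h=1$ and $\mu<|S|$. Let $U$ be an inclusion-minimal minimum separator. Since $U\ne S$, it has $z\ge1$ large components. By Lemma 6 and inclusion-minimality, each large component $Z$ satisfies

$$1\le\partial Z<|Z\cap S|.\tag{5}$$

In particular, it contains at least two leaves.

**Case 3: $z\ge2$, or some component of $U$ contains at least three leaves.** Choose $A$ within one component of $U$, with $|A|=3$ if possible and $|A|=2$ otherwise. Then $|A|+z\ge4$. Take $\mathcal W=\mathcal W_U$, and paint $R$ red and $B$ blue. By Lemma 8(b), the left side of (4) is

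$$|S|+\mu-|A|\le|S|+\mu+z-4\le2(e-2).$$

**Case 4: $z=1$, and the large component contains exactly two leaves.** By (5) and (2), this component consists of two leaves $r,b$ and their common neighbour $p$. Since $R$ and $B$ are scattered, neither contains both leaves, so we may assume $r\in R$ and $b\in B$. We have $U=S\cup\{p\}$ and $\mu=|S|-1$. Also $|S|\ge3$, since there are no common siblings.

Take $A=\{r,b\}$. The path $rpb$ is disjoint from $K[W]$, so $A$ can be added to any packing of subsets of $W$. To prove (4), it suffices to arrange that

$$|\mathcal W|=|S|-2\qquad\text{and}\qquad e-\tau\ge|S|-2.\tag{6}$$

Each component of $U$ has exactly one boundary edge $u_iv_i$. Attach it to the corresponding $Q_i$. This partitions $K$ into $|S|-1$ subtrees, which we call *pieces*, and each piece meets $W$. One piece, $P_0$, contains $r,p,b$. Every other piece contains exactly one leaf of $S$, and we call it an $R$-piece or a $B$-piece accordingly. Contracting the pieces gives a tree.

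*Case 4a: $|R|=1$ or $|B|=1$.* By symmetry, assume $B=\{b\}$. Paint only $R$ red, so $\tau=1$.

Merge $P_0$ with an adjacent piece, and then remove $r,p,b$. We obtain $|S|-2$ disjoint subtrees, each meeting $W$ and containing a red leaf. Let $\mathcal W$ be the partition they induce on $W$. By Lemma 4, each contributes at least one to the excess. The path $rpb$ contributes one more, because $r$ is red and $b$ is not. Thus $e\ge|S|-1$, which gives (6).

Now assume $|R|,|B|\ge2$, so that both kinds of piece exist. Paint $R$ red and $B$ blue. Since $\tau=2$, we need $e\ge|S|$.

*Case 4b: some $R$-piece is adjacent to a $B$-piece.* Merge these two pieces. Let $\mathcal W$ be induced by the resulting $|S|-2$ subtrees. None of these subtrees contains two red leaves or two blue leaves. Lemma 4, applied to each of them, gives $e\ge|S|$.

*Case 4c: no $R$-piece is adjacent to a $B$-piece.* In the tree of pieces, a shortest path between an $R$-piece and a $B$-piece must have the form $P_1,P_0,P_2$. Let $r'\in P_1$ and $b'\in P_2$ be the red and blue leaves of the end pieces. Let $D$ be the subtree induced by $P_1\cup P_0\cup P_2$.

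Each of the other $|S|-4$ pieces supplies one set of $\mathcal W$ and contributes at least one to the excess. It remains to split $D\cap W$ into two nonempty sets with disjoint spanning subtrees so that $D$ contributes at least four.

The path from $r'$ to $b'$ meets $P_0$ and avoids $p$. Let $v$ be its vertex closest to $p$. Then $v\in P_0$, and $D-v$ has three components

$$D_0\supseteq\{r,p,b\},\qquad D_1\supseteq P_1,\qquad D_2\supseteq P_2.$$

Both $D_1$ and $D_2$ meet $W$.

If $D_0$ also meets $W$, split $D$ into $D_0$ and $D-D_0$. Each of these subtrees contains a red leaf, a blue leaf and a leaf of $W$. By Lemma 4, each contributes at least two.

Otherwise use the sets $D_1\cap W$ and $D_2\cap W$. Fix an optimal extension of $\chi$ to $K$. By Lemma 4, each of $D_1,D_2$ contributes at least one. The edges of $D$ that lie in neither $D_1$ nor $D_2$ form a tree $M$. It contains the path $rpb$ and one vertex from each of $D_1,D_2$. At least one of $pr,pb$ is bichromatic, so there are two possibilities.

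- If $M$ has at least two bichromatic edges, the total contribution is at least $1+1+2=4$.
- If $M$ has exactly one, it is $pr$ or $pb$. Then $p$ is red or blue, and all of $M-\{r,b\}$ has the colour of $p$. So one of $D_1,D_2$ contains both fresh colours and contributes at least two. The total is again at least $2+1+1=4$.

This establishes (4) in every case, and hence (1).

### 3.5 Running time

Each step removes at least one leaf and makes one recursive call.

By (2), a subtree violates the second condition for being scattered exactly when $2j-i\ge2$. To test a cluster, delete the leaves outside it, give its leaves weight $2$, and give internal vertices weight $-1$. Then find a maximum-weight subtree with at least one edge, using the standard dynamic program on trees.

An inclusion-minimal minimum separator and the paths of Lemma 7 come from a maximum-flow computation. Neutral extensions come from the usual dynamic program for parsimony. All other operations are clearly polynomial. This proves Proposition 5 and Theorem 1. ∎

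## 4. Proof of Theorem 2

With two states there are no fresh colours. We therefore reverse the roles: the forest now comes from the tree that should have the *smaller* score. Theorem 2 is the case $T=T_2$, $F=T_1$ of the following statement.

**Proposition 9.** *Given a tree $T$ and a forest $F$ on $X$, one can find in polynomial time an agreement forest $\mathcal A$ and a character $\chi:X\to\{0,1\}$ with*

$$|\mathcal A|+2\kappa(F)-3\le6\bigl(\ell_\chi(T)-\ell_\chi(F)\bigr).\tag{7}$$

*Proof.* We use induction on $|X|$, allowing the empty instance. For $|X|\le1$ the left side is at most zero and the right side is zero.

Otherwise, choose siblings $a,c$ in $T$. If they are also siblings in $F$, remove $c$, apply induction and (C), and extend the character neutrally in $F$. This preserves (7).

So assume that $a,c$ are not siblings in $F$. In each case below we choose a set $Y\supseteq\{a,c\}$ of leaves and a forest $F'=F|\mathcal Y$, where $\mathcal Y$ is a packing that partitions $X\setminus Y$. Induction gives $\mathcal A'$ and $\chi'$ for $(T\setminus Y,F')$. Adding the singletons of $Y$ to $\mathcal A'$ gives an agreement forest $\mathcal A$. The left side of (7) increases by

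$$\delta=|Y|+2\bigl(\kappa(F)-\kappa(F')\bigr).$$

We will extend $\chi'$ so that $\chi(a)\ne\chi(c)$. The path from $a$ to $c$ in $T$ shares no edge with the subtree spanning $X\setminus Y$. Hence

$$\ell_\chi(T)\ge\ell_{\chi'}(T\setminus Y)+1.\tag{8}$$

*Case 1: one of the two leaves, say $a$, is isolated in $F$.* Take $Y=\{a,c\}$ and $F'=F\setminus Y$. At most two components disappear, so $\delta\le6$. Colour $c$ neutrally in $F$, or arbitrarily if it is isolated. Give $a$ the opposite colour. Then $\ell_\chi(F)=\ell_{\chi'}(F')$. By (8), the right side of (7) increases by at least 6.

*Case 2: neither leaf is isolated, and one of them, say $a$, is adjacent in $F$ to a leaf $a'$.* Here $a'\ne c$. Take $Y=\{a,a',c\}$ and $F'=F\setminus Y$. Exactly one component disappears, so $\delta=5$. Colour $c$ neutrally in $F$, and give both $a$ and $a'$ the opposite colour. Again $\ell_\chi(F)=\ell_{\chi'}(F')$, and the right side increases by at least 6.

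*Case 3: both leaves have internal neighbours in $F$.* Let $p$ be the neighbour of $a$. The graph $F-\{a,p\}$ has $\kappa(F)+1$ components. Each contains a leaf of $X$ other than $c$, because $c$ is neither isolated nor adjacent to $p$. Take $Y=\{a,c\}$, and let $\mathcal Y$ be the partition of $X\setminus Y$ induced by these components. Then $\delta=0$.

By (P2), $\chi'$ extends to a two-colouring of $F-\{a,p\}$ with $\ell_{\chi'}(F')$ bichromatic edges. This colours $c$. Give $a$ the opposite colour, and give $p$ the majority colour of its three neighbours. At most one further edge is bichromatic, so $\ell_\chi(F)\le\ell_{\chi'}(F')+1$. By (8), the right side of (7) does not decrease.

There are at most $|X|$ steps, and each takes polynomial time. ∎

## 5. Proof of Theorem 3

The next lemma is the analogue, for chains of length four, of the $15k-9$ bound of Kelk and Linz [8]. The version $|X|\le20d_{\rm TBR}$ is stated in [3]. We include a direct proof.

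**Lemma 10.** *If an irreducible pair $(T_1,T_2)$ has an agreement forest $\mathcal A$ with $c+1\ge2$ blocks, then $|X|\le20c-12$.*

*Proof.* For $A\in\mathcal A$, let $d_i(A)$ be the number of edges leaving $T_i[A]$ in $T_i$. Put $d(A)=d_1(A)+d_2(A)$, so $d(A)\ge2$.

Contracting all the subtrees $T_i[A]$ gives a tree with $c+1$ block vertices and some number $f$ of other vertices, each of degree three. Thus $\sum_A d_i(A)+3f=2(c+f)$. It follows that $\sum_A d(A)\le4c$.

We claim that $|A|\le8d(A)-12$ for every block. Summing over the blocks then gives

$$|X|\le32c-12(c+1)=20c-12.$$

The claim is immediate if $|A|\le4$. Suppose $|A|\ge5$, and let $G=T_1|A=T_2|A$. Call the degree-two vertices of $T_1[A]$ and of $T_2[A]$ *attachments*. There are $d(A)$ of them, and each lies on an edge of $G$.

Let $q\ge2$ be the number of cherries of $G$. Each cherry has an attachment on one of its two pendant edges, since otherwise it would be a common cherry of $T_1$ and $T_2$. *Designate* one such attachment for each cherry.

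The internal vertices of $G$ form a tree with $q$ vertices of degree one. Deleting the vertices of degree three from this tree leaves at most $2q-3$ paths. Listing the adjacent leaves along each path partitions $A$ into at most $2q-3$ chains of $G$. Order each cherry so that the leaf whose edge carries the designated attachment is at the end of its chain.

For each of the $d(A)-q$ undesignated attachments, cut these chains as follows.

- If it lies on the pendant edge of a leaf, cut immediately before and after that leaf.
- If it lies on the edge between the neighbours of two consecutive leaves of a chain, cut between those leaves.
- Otherwise, make no cut.

This leaves at most

$$2q-3+2\bigl(d(A)-q\bigr)=2d(A)-3$$

nonempty segments. In a segment with at least two leaves, the only remaining attachments are designated ones at its ends. Such an attachment only changes two equal neighbours into two adjacent neighbours in one of the trees. Hence the segment is a common chain of $T_1$ and $T_2$.

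By irreducibility, every segment has at most four leaves. Therefore $|A|\le4(2d(A)-3)$, as claimed. ∎

*Proof of Theorem 3.* Equal trees with at least three leaves have a common cherry. So $T_1\ne T_2$, and every agreement forest has at least two blocks. Applying Lemma 10 to the output of Theorem 1 gives

$$|X|\le20(|\mathcal A|-1)-12\le40g(\chi)-12.$$

Applying it to the output of Theorem 2 gives $|X|\le120g(\chi_2)-12$.

The kernel bounds follow because $g(\chi)\le d_{\rm MP}$ and $g(\chi_2)\le d^{(t)}_{\rm MP}$, and because the reduction rules run in polynomial time and preserve these distances [3, 7]. ∎
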